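\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Had}{\mathsf{H}}
\newcommand{\cnot}{\mathsf{CNOT}}
\newcommand{\sharpP}{\#\mathrm{P}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{pb}{Problem}

\title{Complexity of Bohmian Trajectories\\ Under Coarse Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the computational complexity of sampling the trajectories of
Bohmian mechanics, a problem raised by Aaronson, for spinless particles with
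periodic boundary conditions and trigonometric polynomial potentials. The
problem is $\sharpP$-hard, even with one- and two-body potentials of polynomial
strength, and even if the sampler only has to report which half of its circle
each particle occupies at two times. Conversely, a randomized polynomial-time
algorithm with a $\sharpP$ oracle samples the trajectories to exponential
precision. Thus access to Bohmian histories yields exactly the class
$\mathrm{BPP}^{\sharpP}$. We also show that an exponential black-box advantage
over quantum computation survives inverse-polynomial errors in the potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

Bohmian mechanics \cite{Bohm} supplements the wave function with actual particle
positions, which move along deterministic trajectories. At any one time the
positions are distributed according to the Born rule. Their joint distribution
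at several times is additional structure, and it is natural to ask what it costs
to compute this structure when many particles interact.

For discrete hidden-variable theories that satisfy an indifference axiom,
Aaronson \cite{Aar} showed that sampling histories solves every problem in
Statistical Zero Knowledge. Bohmian mechanics lies outside that framework. He
left its complexity as an open problem, and conjectured that simulating it is
strictly harder than simulating a quantum computer. This paper answers the
question for particles with periodic boundary conditions. Specifically, it
\begin{enumerate}
\item shows that sampling Bohmian histories is equivalent to $\sharpP$ under
randomized polynomial-time Turing reductions, so that a quantum computer cannot
do it efficiently unless $\mathrm{BQP}=\mathrm{PP}$; and
\item proves the conjectured separation unconditionally in the black-box model,
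even when the potentials are only accurate to an inverse polynomial.
\end{enumerate}

The mechanism is already visible for one particle on a line.

\begin{pb}\label{pb:split}
A wave packet is split into a left packet of weight $p$ and a right packet of
weight $1-p$, both of known shape. How many runs are needed to find $n$ binary
digits of $p$?
\end{pb}

If only the final position is seen, about $4^n$ runs are needed. However,
trajectories on a line do not cross, so the probability mass to the left of the
particle is constant in time \cite{Brandt}. A particle that starts at quantile
$y<p$ therefore ends at quantile $z=y/p$ of the left packet. Its initial and
final positions in one such run give $p=y/z$.

This answer uses $n$ digits of each position. Is anything left of it if
positions are only seen to constant precision?

\subsection{The General Question}

\begin{pb}\label{pb:main}
A system of particles starts in a product state and evolves for a polynomial
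time under given potentials of polynomial strength. How hard is it to sample the
Bohmian positions at several prescribed times?
\end{pb}

Our lower bound asks very little of the sampler: one bit per particle, at two
times, up to total variation error $1/3$. Our upper bound provides all the
positions, at polynomially many times, to polynomially many digits.

\subsection{Example of Digits Stored in a Wave Packet}\label{sec:example}

Run the splitting of Problem \ref{pb:split} backwards with $p=1/2$. A particle
at quantile $u$ of packet $d\in\{0,1\}$ ends at quantile $(d+u)/2$ of the merged
packet. The wave function keeps no record of $d$, but the position does.
Repeating this step writes the coarse positions $d_1,\dots,d_L$ of $L$ particles
into the binary digits of the quantile $y$ of a single particle. The reverse
procedure turns the digits of a quantile $z$ into coarse positions. If the
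splitting of Problem \ref{pb:split} is performed in between, then coarse
positions at the beginning and at the end determine $p$ to about $L$ digits. It
remains to make $p$ encode the number of solutions of a Boolean formula.

\subsection{Structure of the Paper and Main Results}

Section \ref{sec:setup} defines the sampling problem. Section \ref{sec:lower}
describes how particles move when they carry out a quantum circuit (Proposition
\ref{prop:track}) and states the lower bounds, Theorems \ref{thm:hard} and
\ref{thm:noise}. Section \ref{sec:upper} states the upper bound, Theorem
\ref{thm:upper}, and the resulting characterization, Corollary \ref{cor:class}.
Section \ref{sec:context} relates these results to earlier work, and Section
\ref{sec:concl} discusses their scope. The proofs are collected in Section
\ref{sec:proofs}.

\section{General Set-Up}\label{sec:setup}

\subsection{Notation and Conventions}

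Let $\T=\mathbb{R}/2\pi\mathbb{Z}$, with normalized Lebesgue measure. For
$x\in\T$, let $|x|\in[0,\pi]$ be its distance to $0$. The \emph{bit} $b(x)$ is
$0$ if $|x|<\pi/2$ and $1$ otherwise; for $x\in\T^m$ it is taken coordinatewise.
For vectors and tensors $|\cdot|$ is the Euclidean norm of the list of entries,
and $\|\cdot\|$ is the $L^2$ norm. The letters $c,C$ denote positive absolute
constants and $\poly$ denotes a fixed polynomial; these may change from line to
line.

Particles are distinguishable and spinless, and we set $\hbar$ and all masses to
one. The wave function and the configuration $X(t)\in\T^m$ satisfy
\begin{equation}\label{eq:bohm}
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi,\qquad
\dot X=v(X,t),\qquad v:=\operatorname{Im}\frac{\nabla\psi}{\psi},
\end{equation}
and $X(0)$ has density $|\psi_0|^2$. We write $\rho=|\psi|^2$ and
$J=\operatorname{Im}(\bar\psi\nabla\psi)$, so that $v=J/\rho$.

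\subsection{Experiments and Histories}

\begin{defn}
An \emph{experiment} consists of an initial state $\psi_0$, which is a
normalized product of $m$ nonzero univariate trigonometric polynomials, and of
$T$ \emph{pulses}. Pulse $r$ applies a real trigonometric polynomial $V_r$ on
$\T^m$ from time $t_{r-1}$ to time $t_r$, where $t_0=0$ and
$(t_r-t_{r-1})/\pi\in(0,1]$ is rational. The potentials and the factors of
$\psi_0$ are given by lists of Fourier coefficients with rational real and
imaginary parts.

The \emph{size} $S$ is the least integer that bounds the description length,
$m$, $T$, the sums $\sum_k|\widehat V_r(k)|$, and the $\ell^1$ norm $|k|_1$ of
every frequency occurring in $\psi_0$ or in some $V_r$. The \emph{history} is
$(X(t_r))_{r=0}^T$, and the \emph{coarse history} is $(b(X(t_r)))_{r=0}^T$.
\end{defn}

Thus time, energy and spatial frequency are all charged in unary. The next two
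lemmas do not use the rationality of the coefficients. For $K\ge S$, let $P_K$
be the projection onto the frequencies $|k|_1\le K$, and let $\psi_K$ be the
evolution of $\psi_0$ under the Hamiltonians $P_K(-\frac12\Delta+V_r)P_K$.

\begin{lem}\label{lem:freq}
Let $\alpha=1/(8S^3)$. At all times,
$\sum_k e^{2\alpha|k|_1}|\widehat\psi(k)|^2\le e^2$, and the same bound holds
for $\psi_K$. In particular, $\psi$ is smooth during each pulse.
\end{lem}

\begin{lem}\label{lem:exist}
Let $A$ bound $m$, $T$, $\|\Delta\psi_0\|$, and the suprema of $|V_r|$,
$|\nabla V_r|$ and $|\Delta V_r|$. Then $\|\nabla\psi\|$ and $\|\Delta\psi\|$
are at most $\poly(A)$. Almost surely the trajectory exists up to time $t_T$,
the point $X(t)$ has density $\rho(\cdot,t)$, and
\begin{equation}\label{eq:apriori}
\E\int_0^{t_T}\Bigl(\Bigl|\frac{d}{dt}\log|\psi(X(t),t)|\Bigr|
+|\nabla v(X(t),t)|\Bigr)\,dt\le\poly(A).
\end{equation}
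\end{lem}

For an experiment of size $S$ one can take $A=S^3$.

\section{Lower Bounds on the Cost of Sampling}\label{sec:lower}

\subsection{Circuits as Experiments}

Consider a circuit of $T$ gates on $m$ qubits with initial state
$\ket{+}^{\otimes m}$. Writing $\Had$ for the Hadamard gate and $\mathsf Z$ for
the Pauli matrix, we allow the gates
\[
\mathsf G_i=\bigl(\Had\operatorname{diag}(1,-\sqrt{-1})\,\Had\bigr)_i,\qquad
e^{-\sqrt{-1}\,\pi\theta\mathsf Z_i},\qquad
e^{-\sqrt{-1}\,\pi\theta\mathsf Z_i\mathsf Z_j},
\]
with $\theta\in\frac18\mathbb Z\cap[-1,1]$. In black-box statements we also
allow an \emph{oracle gate} $\ket b\mapsto(-1)^{q(b)}\ket b$, where $q$ is a
Boolean function.

Fix an integer $\lambda\ge2$ and define the double well
\[
W(x)=2\lambda^2\sin^22x-2\lambda\cos2x .
\]
Let $s(x)$ be the expected majority of $2\lambda+1$ independent signs of mean
$\cos x$. It is a trigonometric polynomial of degree at most $2\lambda+1$ with
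rational coefficients, and $|s|\le1$. By Hoeffding's inequality,
\begin{equation}\label{eq:sign}
|s(x)-\operatorname{sgn}\cos x|\le Ce^{-c\lambda}
\quad\text{when }|\cos x|\ge\tfrac12 .
\end{equation}

The associated experiment has one particle for each qubit. Every particle starts
in the state $\sum_{k\le10\lambda}(\lambda\cos2x)^k/k!$, normalized. Each gate
is a pulse of duration $\pi$. The potential for $\mathsf G_i$ is
$\sum_{j\ne i}W(x_j)$. The potential for a diagonal gate is $\sum_jW(x_j)$ plus,
respectively,
\[
\theta s(x_i),\qquad\theta s(x_i-x_j),\qquad\text{or}\qquad
\tilde q\Bigl(\frac{1-s(x_1)}2,\dots,\frac{1-s(x_m)}2\Bigr),
\]
where $\tilde q$ is the multilinear extension of $q$. Particle $i$ is
\emph{free} during $\mathsf G_i$ and is \emph{held} during every other gate.
Without oracle gates the experiment has size $\poly(m,T,\lambda)$ and uses only
external fields and pair interactions.

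We say that the experiment is run with \emph{control error} $\nu\in[0,1]$ if to
each potential is added an arbitrary real trigonometric polynomial $V'_r$ with
$|V'_r|,|\nabla V'_r|,|\Delta V'_r|\le\nu$ everywhere.

\subsection{Conservation of Ranks}

Let $\varphi(x)=e^{\lambda\cos2x}$. Fix a smooth even function
$\chi\colon\T\to[0,1]$ that equals $1$ for $|x|\le\pi/16$ and $0$ for
$|x|\ge\pi/8$. The two basis states of a qubit are represented by the packets
\[
g_0=\chi\varphi/\|\chi\varphi\|,\qquad g_1(x)=g_0(x-\pi).
\]
Both are real and even. For a configuration $x$ with bits $b$, the
\emph{inner rank} of particle $i$ is
\[
u_i=\int_{|y|\le|x_i|}g_{b_i}(y)^2\,dy\in[0,1].
\]
Let $a^{(r)}=(a^{(r)}_b)_{b\in\{0,1\}^m}$ be the state of the circuit after $r$
gates, and suppose that $a^{(r)}_b\ne0$. Let $p$ be the conditional probability,
under $|a^{(r)}|^2$, that bit $i$ is $0$ given that the other bits are those of
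$b$. The \emph{conditional rank} of particle $i$ at time $t_r$ is
\begin{equation}\label{eq:rank}
w_i=\begin{cases}p\,u_i,&b_i=0,\\ p+(1-p)\,u_i,&b_i=1.\end{cases}
\end{equation}
In particular, $w_i=u_i$ if $p\in\{0,1\}$, and $w_i=(b_i+u_i)/2$ if $p=1/2$.

\begin{prop}\label{prop:track}
Run the experiment with control error $\nu$. There is a number
$\varepsilon=\poly(m,T,\lambda)(e^{-c\lambda}+\nu)^{1/4}$ such that, with
probability at least $1-\varepsilon$, the following hold for all $r$ and $i$.
\begin{enumerate}
\item[(a)] The bits of $X(t_r)$ have nonzero amplitude in $a^{(r)}$.
\item[(b)] If particle $i$ is held during pulse $r$, then its bit is the same at
$t_{r-1}$ and $t_r$, and $u_i$ changes by at most $\varepsilon$.
\item[(c)] If gate $r$ is $\mathsf G_i$ or is diagonal, then $w_i$ changes by at
most $\varepsilon$.
\end{enumerate}
Moreover, at each time $t_r$ the joint law of the bits and inner ranks is within
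$\varepsilon$, in total variation, of the law in which the bits have
distribution $|a^{(r)}|^2$ and the inner ranks are uniform, independent of each
other and of the bits.
\end{prop}

\subsection{Hardness Under Coarse Observation}

The following theorem is the main lower bound.

\begin{thm}\label{thm:hard}
From a Boolean circuit $f$ with $n$ inputs one can construct, in polynomial
time, an experiment of polynomial size with the following properties. Every
potential has the form $\sum_iV_i(x_i)+\sum_{i<j}V_{ij}(x_i-x_j)$. A
polynomial-time algorithm, given only $b(X(0))$ and $b(X(t_T))$, outputs
$|f^{-1}(1)|$ with probability at least $1-2^{-n}$.
\end{thm}

\begin{rmk}
A sampler for these two bit strings with total variation error at most $1/3$
therefore computes every $\sharpP$ function, by repetition and majority vote. If
it runs in quantum polynomial time, then $\mathrm{BQP}=\mathrm{PP}$. The theorem
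also applies to particles in a three-dimensional periodic box: give the two
extra coordinates of each particle a constant wave function.
\end{rmk}

\begin{rmk}\label{rmk:oracle}
If $f$ is a black box, then the same proof counts its solutions exactly with
$O(n)$ oracle gates, each of which is one controlled query to $f$. A quantum
computer needs $\Omega(2^n)$ queries even for the parity of this number
\cite{Beals}.
\end{rmk}

\subsection{Hardness Under Inaccurate Control}

Theorem \ref{thm:hard} concerns the exact dynamics of the given experiment. A
separation from quantum computation does not need such accuracy. In the
\emph{collision problem}, a black-box function $f\colon\{0,1\}^n\to\{0,1\}^n$ is
promised to be one-to-one or two-to-one, and one must decide which. This takes
$2^{\Omega(n)}$ quantum queries \cite{AS}.

\begin{thm}\label{thm:noise}
There are a circuit of polynomial size with $10n$ oracle gates, a value
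$\lambda=O(n)$, and a tolerance $\nu=1/\poly(n)$, such that the bits of the
particles at two times decide the collision problem with error at most $1/3$,
whenever the experiment is run with control error at most $\nu$.
\end{thm}

\section{Upper Bounds on the Cost of Sampling}\label{sec:upper}

The velocity field is singular at the zeros of $\psi$, and nearby trajectories
can separate exponentially fast. Both difficulties are controlled by quantities
whose averages under the Born rule are polynomial.

\begin{thm}\label{thm:upper}
There is a randomized algorithm with a $\sharpP$ oracle that, given an
experiment of size $S$, an integer $\ell$ and $\eta\in(0,1)$, runs in time
$\poly(S,\ell,1/\eta)$ and outputs $Y_0,\dots,Y_T\in\T^m$. Its output can be
coupled with the Bohmian trajectory so that, with probability at least $1-\eta$,
every $Y_r$ is within distance $2^{-\ell}$ of $X(t_r)$.
\end{thm}

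\begin{cor}\label{cor:class}
Suppose that a randomized machine may request independent samples of coarse
histories, at cost $S$ for an experiment of size $S$. The languages that such
machines decide in polynomial time with bounded error are exactly those in
$\mathrm{BPP}^{\sharpP}$.
\end{cor}

\section{Hidden Variables and Computation}\label{sec:context}

\subsection{Discrete Theories}

The closest earlier work is that of Aaronson \cite{Aar}. He defined a class
$\mathrm{DQP}$ from the histories of discrete, stochastic theories, and proved
that $\mathrm{SZK}\subseteq\mathrm{DQP}\subseteq\mathrm{EXP}$. Aaronson,
Bouland, Fitzsimons and Lee \cite{ABFL} introduced a related model with
non-collapsing measurements. They placed it in $\mathrm{BPP}^{\sharpP}$ and
showed that it needs exponential time for black-box search. Versions with proofs
are studied in \cite{AGIMR}, and the robustness of discrete theories in
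\cite{MNRW}. None of these results covers the continuous dynamics
\eqref{eq:bohm}.

The proof of Theorem \ref{thm:noise} adapts the ``juggle subroutine'' of
\cite{Aar}, with Proposition \ref{prop:track}(b) in place of the indifference
axiom. Theorem \ref{thm:hard} uses a resource that the discrete theories lack.
There the hidden variable is a basis state, whereas here the inner ranks store
further information from one gate to the next.

\subsection{Trajectories as a Resource}

Conservation of quantiles in one dimension is well known \cite{Brandt}, as is
the appearance of the doubling map when packets are split repeatedly \cite{DM}.
Valentini \cite{Val} argued that hypothetical non-equilibrium matter, used to
read a trajectory very accurately, would allow one to solve
$\mathrm{NP}$-complete problems. He built on the observation of Abrams and Lloyd
\cite{AL} that resolving exponentially small changes of a quantum state has this
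power. In Theorem \ref{thm:hard} the particles are in equilibrium and each
observation is a single bit; the amplification is performed by the dynamics.

Several tools in the proofs are standard. The gate $\mathsf G$ is a fractional
revival \cite{AP}, and Lemma \ref{lem:exist} follows the existence arguments of
\cite{BDGPZ,TT}. The upper bound combines sums over paths \cite{BV} with
adaptive Taylor integration \cite{PG}, and counts steps by integrating a
condition number, as in \cite{Shub}.

\section{Conclusions and Further Developments}\label{sec:concl}

For the experiments considered here, sampling Bohmian histories has exactly the
power of counting, and coarse observations at two times already achieve it. This
is a statement about simulation. It gives no physical algorithm for $\sharpP$,
because measuring the initial bits would change the wave function and destroy
the interference used in Section \ref{sec:example}.

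Two questions are not settled here. Theorem \ref{thm:upper} uses the analyticity
of the potentials, and we do not know whether it extends to potentials of finite
smoothness. Also, Theorem \ref{thm:noise} gives only a lower bound under
inverse-polynomial control error; we have not determined the exact complexity in
that regime.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:freq}}

For $L>0$, let $\omega$ be the bounded Fourier multiplier
$e^{\alpha\min(|k|_1,L)}$. It commutes with $\Delta$ and $P_K$. If $|l|_1\le S$,
then the operator $\omega e^{il\cdot x}\omega^{-1}-e^{il\cdot x}$ has norm at
most $e^{\alpha S}-1\le2\alpha S$. Hence $\omega\psi$ solves the Schr\"odinger
equation with an additional operator of norm at most $2\alpha S^2$. Since
$t_T\le\pi S$,
\[
\|\omega\psi\|\le\exp(\alpha S+2\pi\alpha S^3)\le e .
\]
Now let $L\to\infty$. The argument for $\psi_K$ is identical.
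\hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:exist}}

Commuting derivatives with the equation gives
\[
\frac d{dt}\|\nabla\psi\|\le A,\qquad
\frac d{dt}\|\Delta\psi\|\le A+2A\|\nabla\psi\|.
\]
Thus $\|\nabla\psi\|$, $\|\nabla^2\psi\|=\|\Delta\psi\|$ and
$\|\partial_t\psi\|$ are at most $\poly(A)$.

The field $v$ is smooth where $\psi\ne0$. Let $\tau$ be the maximal existence
time of the trajectory in that set. By the continuity equation and a change of
variables, the law of $X(t)$ on the event $\{\tau>t\}$ has density at most
$\rho(\cdot,t)$. The integrand in \eqref{eq:apriori} is at most
\[
\frac{|\partial_t\psi|+|\nabla^2\psi|}{|\psi|}+\frac{2|\nabla\psi|^2}{|\psi|^2}.
\]
Its integral against $\rho$ is at most
$\|\partial_t\psi\|+\|\nabla^2\psi\|+2\|\nabla\psi\|^2$. This proves
\eqref{eq:apriori} with the integral stopped at $\tau$. In particular, almost
surely $|\psi(X(t),t)|$ stays bounded away from zero. By compactness the
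trajectory then exists up to $t_T$. The law of $X(t)$ has total mass one, so its
density equals $\rho(\cdot,t)$.
\hfill\qedsymbol

\subsection{Proof of Proposition \ref{prop:track}}

In this proof $\poly$ stands for $\poly(m,T,\lambda)$. Bernstein's inequality
bounds $|s'|$ and $|s''|$ by $C\lambda^2$, and the first and second partial
derivatives of $\tilde q$ on $[0,1]^m$ are bounded by $2$. Hence Lemma
\ref{lem:exist} applies with $A\le\poly$, also in the presence of oracle gates
and control errors.

\paragraph{The packets.}
Let $h_0=-\frac12\partial_x^2+W$. Direct differentiation gives $h_0\varphi=0$,
and so
\[
h_0(\chi\varphi)=-\chi'\varphi'-\tfrac12\chi''\varphi .
\]
We have $|\varphi'|\le2\lambda\varphi$ and
$\|\chi\varphi\|\ge ce^{\lambda\cos(\pi/16)}$. At distance at least $\pi/16$
from both $0$ and $\pi$ we have $\varphi\le e^{\lambda\cos(\pi/8)}$. Therefore
\[
\|h_0g_b\|\le Ce^{-c\lambda},\qquad
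\Bigl\|\frac{\varphi}{\|\varphi\|}-\frac{g_0+g_1}{\sqrt2}\Bigr\|\le Ce^{-c\lambda},
\qquad\|g_b''\|\le C\lambda^2 .
\]
The Taylor polynomial used as the initial state differs from $\varphi$ by at
most $Ce^{-c\lambda}$, and $\|\varphi\|\ge1$.

\paragraph{The ideal wave function.}
Encode a circuit state by the isometry
$\mathcal Ea=\sum_ba_b\prod_jg_{b_j}(x_j)$. We define $\Phi(t)$ pulse by pulse,
starting from $\Phi(t_{r-1})=\mathcal Ea^{(r-1)}$.

Write a diagonal gate as $e^{-\sqrt{-1}\,\pi D}$, where $D$ is
$\theta\mathsf Z_i$, $\theta\mathsf Z_i\mathsf Z_j$ or $q$, and put
\[
\Phi(t)=\mathcal E\bigl(e^{-\sqrt{-1}\,(t-t_{r-1})D}a^{(r-1)}\bigr).
\]
By \eqref{eq:sign}, on the support of the packet with bits $b$ the additional
potential is within $Cme^{-c\lambda}$ of $D_b$.

For the gate $\mathsf G_i$, let $\Phi$ evolve freely in the variable $x_i$ only.
Free evolution for time $\pi$ multiplies the $k$th Fourier mode by
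$e^{-\sqrt{-1}\,\pi k^2/2}$, which is $1$ for even $k$ and $-\sqrt{-1}$ for odd
$k$. The function $g_0+g_1$ has only even modes and $g_0-g_1$ has only odd
modes. Thus in both cases $\Phi(t_r)=\mathcal Ea^{(r)}$.

If particle $j$ is held, then $\Phi=g_0(x_j)\Phi_0+g_1(x_j)\Phi_1$, where
$\Phi_0,\Phi_1$ do not depend on $x_j$ and $\|\Phi_0\|^2+\|\Phi_1\|^2=1$.
Applying $h_0$ in the variable $x_j$ therefore gives a vector of norm at most
$Ce^{-c\lambda}$. So $\Phi$ solves the Schr\"odinger equation up to a residual
of norm at most $Cme^{-c\lambda}+\nu$. Duhamel's formula gives
$\|\psi-\Phi\|\le\poly\cdot(e^{-c\lambda}+\nu)$.

Since $\|\Delta\psi\|$ and $\|\Delta\Phi\|$ are at most $\poly$, the inequality
$\|\nabla F\|^2\le\|F\|\,\|\Delta F\|$ also bounds $\nabla(\psi-\Phi)$. Writing
$\rho_\Phi$ and $J_\Phi$ for the density and current of $\Phi$, we obtain at all
times
\begin{equation}\label{eq:close}
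\|\rho-\rho_\Phi\|_{L^1}+\|J-J_\Phi\|_{L^1}
\le\delta:=\poly\cdot(e^{-c\lambda}+\nu)^{1/2}.
\end{equation}

Under $\rho_\Phi(\cdot,t_r)$ the bits and inner ranks have exactly the law
described in the proposition. This proves its last assertion. It also shows
that, with probability at least $1-(T+1)\delta$, we have
$\Phi(X(t_r),t_r)\ne0$ for all $r$. On this event (a) holds, and every particle
is within $\pi/8$ of $0$ or $\pi$ at every time $t_r$.

\paragraph{Held particles.}
The packets $g_0,g_1$ are real and have disjoint supports. Hence the $j$th
component of $J_\Phi$ vanishes while particle $j$ is held. By Lemma
\ref{lem:exist} and \eqref{eq:close},
\begin{equation}\label{eq:held}
\E\int_{t_{r-1}}^{t_r}|\dot X_j|\,dt
=\int_{t_{r-1}}^{t_r}\|J_j\|_{L^1}\,dt\le\pi\delta .
\end{equation}

\paragraph{The free particle.}
Suppose that gate $r$ is $\mathsf G_i$. Let $\beta$ range over those values of
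the other $m-1$ bits that have positive probability. Let $\zeta_\beta(y,t)$ be
the free evolution of the normalized conditional state of particle $i$ given
$\beta$. It is even in $y$, so its current $j_\beta$ is odd. Put
\[
F_\beta(x,t)=\int_{|y|\le|x|}|\zeta_\beta(y,t)|^2\,dy .
\]
The one-dimensional continuity equation gives
\[
|\zeta_\beta|^2\,\partial_tF_\beta+j_\beta\,\partial_xF_\beta=0
\qquad(x\ne0,\pi).
\]
Free evolution preserves Sobolev norms, so $\zeta_\beta$ and
$\partial_y\zeta_\beta$ are bounded by $\poly$. Thus $F_\beta$ is Lipschitz in
$(x,t)$ with constant $\poly$.

Let $\kappa\colon\T\to[0,1]$ be a fixed smooth function that equals $1$ for
$|x|\le\pi/8$ and $0$ for $|x|\ge\pi/4$, and set
\[
Q(x,t)=\sum_\beta F_\beta(x_i,t)\prod_{j\ne i}\kappa(x_j-\pi\beta_j).
\]
The summands have disjoint supports, so $Q$ is Lipschitz with constant $\poly$.
Only the $i$th component of $J_\Phi$ can be nonzero, and therefore
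$\rho_\Phi\partial_tQ+J_\Phi\cdot\nabla Q=0$ almost everywhere. The function $Q$
is smooth outside a null set, which the trajectory almost surely avoids for
almost all $t$. Hence
\begin{equation}\label{eq:free}
\E\bigl|Q(X(t_r),t_r)-Q(X(t_{r-1}),t_{r-1})\bigr|
\le\int_{t_{r-1}}^{t_r}\|\rho\,\partial_tQ+J\cdot\nabla Q\|_{L^1}\,dt
\le\poly\cdot\delta .
\end{equation}
At both ends of the pulse $|\zeta_\beta|^2=pg_0^2+(1-p)g_1^2$, with the
corresponding value of $p$. So at these two times $Q=w_i$ wherever $\Phi\ne0$.

Apply Markov's inequality with threshold $\sqrt\delta$ to all the quantities in
\eqref{eq:held} and \eqref{eq:free}, and take a union bound. We may assume that
$\delta<1$. A held particle that moves by at most $\sqrt\delta$ ends in the
packet in which it started, and its inner rank is a Lipschitz function of its
position with constant $\poly$. This proves (b). A diagonal gate does not change
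$p$, so for such a gate (c) follows from (b). For $\mathsf G_i$ it follows from
\eqref{eq:free}.
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:hard}}

Call a sequence of diagonal gates and gates $\mathsf G_i$ a \emph{move of $i$}.
If $D=\operatorname{diag}(1,-\sqrt{-1})$, then $D\mathsf GD$ equals $\Had$ up to
a phase. The controlled-$\mathsf Z$ gate and the $\pi/8$ gate are, up to phases,
products of our diagonal gates. Hence $\Had_i$ and $\cnot_{j\to i}$ are moves of
$i$, and Toffoli gates can be implemented exactly.

Take $\nu=0$ and work on the event of Proposition \ref{prop:track}. A move of
$i$ then preserves the bits of all other particles. It also preserves their
inner ranks, and the conditional rank $w_i$, up to $\varepsilon$ per gate. We
write $\approx$ for equality up to $CT\varepsilon$.

By adding an input variable we may assume that $f=1$ on at most half of its
inputs; we keep the name $n$ for their number of bits. Then
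\[
\gamma:=2^{-n}\sum_x(-1)^{f(x)}=1-2^{1-n}|f^{-1}(1)|\in[0,1].
\]
Let $L=n+10$. The circuit has digit qubits $\mathsf D_1,\dots,\mathsf D_L$, a
pointer $\mathsf P$, a flag $\mathsf F$, an $n$-qubit register $\mathsf R$, and
work qubits. First apply $\Had$ to every qubit except the digits, so that these
qubits are in state $\ket0$. Below, $u$, $w$ and $p$ refer to the pointer. Let
$d_k$ be the bit of $\mathsf D_k$ at time $0$, and put
$\bar y=\sum_kd_k2^{-k}$. Call the run \emph{good} if $d_1d_2d_3d_4=0010$.

\paragraph{Writing the digits.}
For $k=L,\dots,1$ apply, in this order,
\[
\cnot_{\mathsf D_k\to\mathsf P},\qquad
\cnot_{\mathsf P\to\mathsf D_k},\qquad\Had_{\mathsf P}.
\]
The pair $(\mathsf P,\mathsf D_k)$ passes through the states
\[
\ket0\ket+,\qquad(\ket{00}+\ket{11})/\sqrt2,\qquad\ket+\ket0,\qquad\ket0\ket0.
\]
Before and after the first move $p\in\{0,1\}$. So this move preserves $u$, and
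by (a) it sets the pointer bit to $d_k$. The pointer is held during the second
move. The third move changes $p$ from $1/2$ to $1$, and so replaces $u$ by
$(d_k+u)/2$. None of these steps amplifies errors. The final inner rank $y$
therefore satisfies
\begin{equation}\label{eq:y}
|y-\bar y|\le2^{-L}+CT\varepsilon .
\end{equation}
In a good run $y$ lies in $[1/8,3/16]$, up to an error $CT\varepsilon$.

\paragraph{Rescaling.}
Assume that the run is good, and apply $\Had_{\mathsf P}$. Since $y$ is well
below $1/2$, the pointer bit is $0$ and $u\approx2y$.

Next apply $\Had^{\otimes n}$ to $\mathsf R$, compute $f$ into a work qubit,
apply a controlled-$\mathsf Z$ gate between that qubit and $\mathsf P$,
uncompute $f$, and apply $\Had^{\otimes n}$ to $\mathsf R$ again. (For Remark
\ref{rmk:oracle}, the three middle operations are one oracle gate.) The pointer
is held throughout. The state of $(\mathsf P,\mathsf R)$ becomes
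\[
\frac1{\sqrt2}\Bigl(\ket0\ket{0^n}
+\ket1\bigl(\gamma\ket{0^n}+\ket\xi\bigr)\Bigr),
\qquad\ket\xi\perp\ket{0^n}.
\]
The pointer bit is still $0$, so by (a) the bits of $\mathsf R$ are $0^n$. The
conditional state of the pointer is proportional to $\ket0+\gamma\ket1$, and
$w\approx2y/(1+\gamma^2)$.

Apply $\Had_{\mathsf P}$ once more. Now
\[
p=\frac{(1+\gamma)^2}{2(1+\gamma^2)}\ge\frac12,
\]
whereas $w\le3/8+CT\varepsilon$. By \eqref{eq:rank} the pointer bit is $0$, and
its inner rank is
\begin{equation}\label{eq:ratio}
z:=\frac wp\approx\frac{4y}{(1+\gamma)^2}.
\end{equation}
Apply $\cnot_{\mathsf P\to\mathsf F}$. By (a) the flag bit is $0$, and it stays
$0$ from now on. Conditionally on this value, the pointer and the digits are in
the state $\ket0\ket{0^L}$, unentangled with the other qubits.

\paragraph{Reading the digits.}
For $k=1,\dots,L$ apply, in this order,
\[
\Had_{\mathsf P},\qquad\cnot_{\mathsf P\to\mathsf D_k},\qquad
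\cnot_{\mathsf D_k\to\mathsf P}.
\]
The first move changes $p$ from $1$ to $1/2$. If $e_k$ is the new pointer bit,
then the old and new inner ranks satisfy
$u_{\rm old}\approx(e_k+u_{\rm new})/2$. The second move sets the bit of
$\mathsf D_k$ to $e_k$, and this bit never changes again. The third returns the
pointer to $\ket0$. It preserves $u$, since $p\in\{0,1\}$ before and after it.
Substituting these relations into one another, and putting
$\bar z=\sum_ke_k2^{-k}$, we obtain
\begin{equation}\label{eq:z}
|z-\bar z|\le2^{-L}+CT\varepsilon .
\end{equation}

\paragraph{Decoding.}
Use $16(n+1)$ copies of this circuit on disjoint sets of qubits. The state is a
product over the copies, so the analysis above applies to each of them. Let $m$
and $T$ count the qubits and gates of all the copies together. Choose
$\lambda=C(n+\log(mT))$, rounded up, with $C$ so large that all the errors
$CT\varepsilon$ above are at most $2^{-L-2}$.

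In a good copy $\bar y\ge1/8$, and $z_*:=4\bar y/(1+\gamma)^2\ge\bar y$. By
\eqref{eq:y}--\eqref{eq:z}, $|\bar z/z_*-1|\le2^{5-L}$. It follows that
\[
\bigl|2\sqrt{\bar y/\bar z}-1-\gamma\bigr|\le2^{6-L}<2^{-n}.
\]
Since $\gamma$ is a multiple of $2^{1-n}$, rounding recovers it, and hence
$|f^{-1}(1)|$. The initial bits show which copies are good. They are within
$\varepsilon$ of uniform, so the total failure probability is at most
$(15/16)^{16(n+1)}+2\varepsilon\le2^{-n}$.
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:noise}}

For each coordinate $i\le n$, prepare ten copies of
$2^{-n/2}\sum_x\ket x\ket{f(x)}$, each with a spare qubit $j$ in state $\ket0$.
Each copy takes one oracle gate $(-1)^{y\cdot f(x)}$, followed by Hadamard gates
on the second register. In each copy apply $\Had$ to every qubit of the first
register except qubit $i$. Let $t_*$ be the time at which all the copies have
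reached this point. Then apply, in each copy,
\[
\Had_i,\qquad\cnot_{i\to j},\qquad\cnot_{j\to i},\qquad\Had_j .
\]
These moves transfer the state of $i$ to $j$. Answer ``two-to-one'' if in some
copy the final bit of $j$ differs from the bit of $i$ at time $t_*$.

Work on the event of Proposition \ref{prop:track}. After $t_*$ the bits other
than $i$ and $j$ stay fixed, and we condition on them. If $f$ is one-to-one,
then the conditional state of $i$ at time $t_*$ is a basis state. By (a), the
two observed bits agree.

Suppose that $f$ is two-to-one, and that the two preimages of the value in the
second register differ in coordinate $i$. The conditional state of $i$ at time
$t_*$ is then $\ket+$ or $\ket-$, up to a phase. Until the last move, the
conditional state of $j$ before and after each move is a basis state, so $u_j$
is preserved. The last move makes its conditional probability $1/2$. Thus the
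final bit of $j$ is $0$ exactly when $u_j(t_*)<1/2$, unless $u_j(t_*)$ is within
$CT\varepsilon$ of $1/2$.

Let $\pi_i$ be the probability that the two preimages differ in coordinate $i$,
so that $\sum_i\pi_i\ge1$. By the last assertion of Proposition
\ref{prop:track}, the probability that no copy shows a difference is at most
\[
\prod_i(1-\pi_i/2)^{10}+CnT\varepsilon\le e^{-5}+CnT\varepsilon .
\]
Taking $\lambda=Cn$ and a sufficiently small $\nu=1/\poly(n)$ makes the error at
most $1/3$ in both cases.
\hfill\qedsymbol

\subsection{Proof of Theorem \ref{thm:upper}}

\paragraph{Typical trajectories.}
For $\sigma>0$ we have $\Pr[|\psi_0(X(0))|<\sigma]\le\sigma^2$. Together with
\eqref{eq:apriori} and Markov's inequality, this gives $M=\poly(S,1/\eta)$ such
that, with probability at least $1-\eta/4$,
\begin{equation}\label{eq:typical}
\min_t|\psi(X(t),t)|\ge e^{-M},\qquad
\int_0^{t_T}|\nabla v(X(t),t)|\,dt\le M .
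\end{equation}

\paragraph{Truncation.}
The function $\psi_K$ solves the Schr\"odinger equation up to the residual
$(1-P_K)V_r\psi_K$. By Lemma \ref{lem:freq}, this residual has norm at most
$eSe^{-\alpha(K-S)}$. Hence $\|\psi-\psi_K\|\le CS^2e^{-\alpha K}$.
Interpolating with Lemma \ref{lem:freq} gives
\[
\sum_ke^{\alpha|k|_1}|\widehat\psi(k)-\widehat\psi_K(k)|^2\le CS^2e^{-\alpha K}.
\]
Since $\sum_k(1+|k|_1)^6e^{-\alpha|k|_1}\le2^{\poly(S)}$, the Cauchy--Schwarz
inequality yields the spatial bounds
\[
\|\psi\|_{C^3}\le2^{\poly(S)},\qquad
\|\psi-\psi_K\|_{C^1}\le2^{\poly(S)}e^{-\alpha K/2}.
\]

Let $v_K=\operatorname{Im}(\nabla\psi_K/\psi_K)$. These bounds provide a number
$B=\poly(S,M)$, independent of $K$, with the following property. If
\eqref{eq:typical} holds, $K\ge\poly(S,M)$, and $y$ is within $2^{-B}$ of
$X(t)$, then at the point $(y,t)$
\begin{equation}\label{eq:tube}
|\psi_K|\ge\tfrac12|\psi|\ge\tfrac14e^{-M},\qquad
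|\nabla v|\le|\nabla v(X(t),t)|+1,\qquad
|v-v_K|\le2^Be^{-\alpha K/2}.
\end{equation}

Let $Y$ solve $\dot Y=v_K(Y,t)$ apart from finitely many jumps. Suppose that the
initial error and the sizes of the jumps sum to at most $e^{-\alpha K/2}$. By
\eqref{eq:typical}, \eqref{eq:tube} and Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
\operatorname{dist}(Y(t),X(t))\le
\delta_K:=e^{M+\pi S}(1+\pi S2^B)\,e^{-\alpha K/2},
\end{equation}
provided that $\delta_K<2^{-B}$. This proviso keeps $Y$ in the region where
\eqref{eq:tube} holds.

\paragraph{A local condition number.}
During one pulse, $\psi_K$ is the restriction of an entire function of $(x,t)$.
Each of its partial derivatives of order $j$ has spatial $L^2$ norm at most
$(K^2+S)^j$. Let $D$ be the gradient in all $m+1$ variables, and put
\[
R=2(m+1)(K^2+S),\qquad
N^2=\sum_{j\ge0}R^{-2j}|D^j\psi_K|^2,\qquad
\Lambda=\frac N{|\psi_K|}\ge1 .
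\]
We have $\|D^j\psi_K\|\le(R/2)^j$, and there are at most $(2K+1)^m$ Fourier
modes. Therefore, at real points,
\begin{equation}\label{eq:N}
\int N^2\,dx\le\tfrac43,\qquad N\le2(2K+1)^{m/2},\qquad|DN|\le RN .
\end{equation}

Fix a real point $(y,t)$, and let $\Lambda$ and $N$ denote their values there.
Consider the complex ball about it of radius $\varrho\le1/(8R\Lambda)$. On this
ball, Taylor's formula gives
\[
|\psi_K-\psi_K(y,t)|\le N(e^{R\varrho}-1)\le\tfrac17|\psi_K(y,t)|,
\qquad|D\psi_K|\le e^{1/8}RN .
\]
Put $\psi_K^*(\zeta)=\overline{\psi_K(\bar\zeta)}$. The formula
\[
v_K=\frac1{2i}\Bigl(\frac{\nabla\psi_K}{\psi_K}
-\frac{\nabla\psi_K^*}{\psi_K^*}\Bigr)
\]
extends $v_K$ holomorphically to the ball, with $|v_K|\le2R\Lambda$. By
\eqref{eq:N}, the condition number at every real point of the ball is at least
$\Lambda/2$.

Choose $K=\poly(S,M,\ell)$ so large that $\delta_K$ is smaller than each of
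$2^{-B}$, $2^{-\ell}$ and $\varrho_*/2$, where
\[
\varrho_*=\frac{e^{-M}}{128R(2K+1)^{m/2}} .
\]
This is possible because $\log(1/\delta_K)$ grows linearly in $K$, whereas
$\log(1/\varrho_*)$ grows logarithmically.

\paragraph{Evaluation with the oracle.}
The Fourier vector of $\psi_K$ is obtained from that of $\psi_0$ by at most $T$
matrix exponentials, whose exponents have polynomially bounded norm. Replacing
each exponential by a Taylor polynomial of polynomial degree gives any
polynomial number of correct digits. After the matrix products are expanded, a
value of $\psi_K$ is a sum over paths of polynomial length in the frequency
lattice. Each term has modulus at most $2^{\poly}$ and can be approximated in
polynomial time. Rounding the terms and separating their signs expresses the
real and imaginary parts of the sum as scaled differences of $\sharpP$
functions.

The same argument applies to derivatives, at real points or in the complex balls
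above, and to partial sums of the series for $N^2$. The tail of that series
after $j$ terms is at most $C4^{-j}(2K+1)^m$. Thus $\Lambda$, and $v_K$ on the
corresponding ball, can be evaluated to polynomially many digits whenever
$|\psi_K(y,t)|\ge e^{-M}/16$. The algorithm stops with an arbitrary output if
its estimate of $|\psi_K(y,t)|$ falls below $e^{-M}/8$. By \eqref{eq:tube}, this
does not happen while \eqref{eq:typical} and \eqref{eq:gronwall} hold.

\paragraph{One step.}
At the current point $(y,t)$, compute $\tilde\Lambda\in[\Lambda,2\Lambda]$ and
set
\[
\varrho=\frac1{8R\tilde\Lambda},\qquad h=\frac{\varrho}{100R\tilde\Lambda}.
\]
By \eqref{eq:tube} and \eqref{eq:N}, $\varrho\ge\varrho_*$. Advance
$\dot Y=v_K(Y,t)$ by time $h$, or to the end of the pulse if that comes first.

This can be done to $d$ digits in polynomial time, as follows. The rescaled
field
\[
\tilde v(z,\tau)=(h/\varrho)\,v_K(y+\varrho z,t+h\tau)
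\]
is holomorphic and bounded by $1/50$ for $|z|\le1/2$ and $|\tau|\le2$. The
solution of $z'=\tilde v(z,\tau)$, $z(0)=0$, is therefore holomorphic for
$|\tau|<2$ and bounded by $1/25$. Its Taylor coefficients satisfy
$|c_j|\le2^{-j}/25$, so $O(d)$ of them suffice on $[0,1]$. They obey the
recursion
\[
(j+1)c_{j+1}=\frac1{2\pi i}\oint_{|\tau|=1/2}
\tilde v\Bigl(\sum_{l\le j}c_l\tau^l,\tau\Bigr)\frac{d\tau}{\tau^{j+1}} .
\]
The partial sums are bounded by $1/25$ on the unit disc. Hence the trapezoidal
rule for this integral converges geometrically. By Cauchy's estimates, each
stage of the recursion multiplies the existing errors by at most $2^{O(d)}$. So
$O(d^2+\log m)$ working digits, and as many quadrature nodes, are enough.

\paragraph{The number of steps.}
During a step, $Y$ moves by at most $\varrho/25$ and time advances by at most
$\varrho/100$. By \eqref{eq:gronwall}, $X$ is within $\varrho/2$ of $Y$. Thus
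$(X(t),t)$ stays in the ball of radius $\varrho$ used for that step. A step of
full length therefore contributes at least
\[
h\Lambda^2/4\ge\frac1{12800R^2}
\quad\text{to}\quad
I:=\int_0^{t_T}\Lambda(X(t),t)^2\,dt .
\]
On the event \eqref{eq:typical} we have $|\psi_K|\ge|\psi|/2$ along the
trajectory. By Lemma \ref{lem:exist} and \eqref{eq:N}, the expectation of $I$
restricted to this event is at most
\[
4\int_0^{t_T}\!\!\int N^2\,dx\,dt\le17S .
\]
So $I\le68S/\eta$ outside a further event of probability $\eta/4$, and then the
number of steps is at most $n_*=T+\lceil10^6R^2S/\eta\rceil$. The algorithm
stops after $n_*$ steps in any case. It performs each step with error at most
$e^{-\alpha K/2}/(2n_*)$, so \eqref{eq:gronwall} holds throughout by induction.

Finally, the coordinates of $X(0)$ are independent, and their densities are
explicit trigonometric polynomials. Sampling their binary digits one at a time
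gives, in polynomial time, a point that can be coupled with $X(0)$ to lie within
$e^{-\alpha K/2}/2$ of it, except with probability $\eta/4$. Start the
integration there and output $Y_r=Y(t_r)$. With probability at least $1-\eta$,
all the errors are at most $\delta_K\le2^{-\ell}$.
\hfill\qedsymbol

\subsection{Proof of Corollary \ref{cor:class}}

Counting the satisfying inputs of a Boolean circuit is $\sharpP$-complete. By
Theorem \ref{thm:hard} and repetition, coarse histories answer each $\sharpP$
query with exponentially small error.

Conversely, the marginal density of each coordinate $X_i(t)$ has mean one and
total variation at most $C\|\partial_i\psi\|$. It is therefore bounded by
$\poly(S)$. The probability that some $X_i(t_r)$ is within $2^{-\ell}$ of
$\pm\pi/2$ is then at most $\poly(S)2^{-\ell}$. So Theorem \ref{thm:upper}
samples a coarse history with total variation error at most
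$\eta+\poly(S)2^{-\ell}$. Choose $1/\eta$ and $\ell$ polynomially large, so that
these errors sum to at most $1/100$ over all the requests of the machine.
\hfill\qedsymbol

\end{document}
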